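\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{palatino}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\okf}{\mathsf{K}_{\mathrm{orb}}}
\newcommand{\ENK}{\widetilde{NK}}
\newcommand{\tk}{\widetilde{\kappa}}
\newcommand{\kt}{\odot}
\newcommand{\cj}[2]{{}^{#1}\!#2}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pt}{pt}

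\begin{document}

\title{The full orbifold $K$-theory of nonabelian symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{full orbifold $K$-theory, inertial $K$-theory, Hamiltonian $G$-space, Kirwan surjectivity}
\subjclass[2020]{Primary: 19L47; Secondary: 53D20}

\begin{abstract}
Goldin, Harada, Holm, and Kimura proved that the {\bf inertial $K$-theory} of a Hamiltonian torus space surjects, as a ring, onto the {\bf full orbifold $K$-theory} of its symplectic quotients. We treat an arbitrary compact Lie group $G$. Their statement remains true for $G$ if and only if the adjoint representation is trivial. Indeed, for a connected group acting on a compact manifold, one noncentral stabilizer on the level set rules out every compatible product. For all $G$ we construct an {\bf extended inertial $K$-theory} ring, and prove that it does surject onto the full orbifold $K$-theory over the integers. We give an explicit additive splitting and identify the kernel modulo torsion. The case of binary cubics is worked out.
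\end{abstract}

\maketitle

\section{Introduction}

Stringy invariants of an orbifold, such as the {\bf orbifold cohomology} of Chen and Ruan \cite{CR} and the {\bf full orbifold $K$-theory} of Jarvis, Kaufmann, and Kimura \cite{JKK}, are rings assembled from its twisted sectors. When the orbifold is a symplectic quotient, one would like to obtain these rings from the equivariant topology of the original Hamiltonian space. For torus quotients this was done in cohomology by Goldin, Holm, and Knutson \cite{GHK}, and in integral $K$-theory by Goldin, Harada, Holm, and Kimura \cite{GHHK}, building on work of Becerra and Uribe \cite{BU}. The purpose of this paper is to extend the main theorem of \cite{GHHK} to all compact Lie groups.

Let $G$ be a compact Lie group, not necessarily connected, and let $(M,\omega,\Phi)$ be a Hamiltonian $G$-space with proper moment map. Let $\alpha\in\g^*$ be a regular value fixed by $G$; other values reduce to this case by the shifting trick. Put $Z=\Phi^{-1}(\alpha)$ and $\X=[Z/G]$. Writing $C(g)$ for the centralizer of $g$, the {\bf inertial $K$-theory} of $M$ is the $K_G(M)$-module
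\[
NK_G(M):=\bigoplus_{[g]}K_{C(g)}(M^g),
\]
where the sum runs over conjugacy classes. The group $NK_G(Z)$ underlies the ring $\okf(\X)$, so restriction gives an additive {\bf orbifold Kirwan map}
\[
\kappa: NK_G(M)\longrightarrow\okf(\X).
\]
Theorem 1.1 of \cite{GHHK} says that, for a torus, $NK_G(M)$ has a natural product making $\kappa$ a surjective ring homomorphism.

For a general group we introduce the {\bf extended inertial $K$-theory} $\ENK_G(M)$. It is a commutative ring built from the equivariant $K$-theory of the fixed sets of all finite subgroups of $G$. Its product is given by an explicit formula and does not depend on $\alpha$. Our main theorem, proven in Section~\ref{sec:surj}, is as follows.

\begin{theorem}\label{th:main}
Let $G$ be any compact Lie group, and let $M$, $\alpha$, and $\X$ be as above.
\begin{enumerate}
\item Restriction to the level set induces a {\bf surjective ring homomorphism}
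\[
\tk:\ENK_G(M)\longrightarrow\okf(\X).
\]
\item The map $\kappa$ factors through $\tk$, and carries an explicit subgroup of $NK_G(M)$ isomorphically onto $\okf(\X)$. In particular, $\okf(\X)$ is torsion-free whenever $NK_G(M)$ is, for instance when $M$ is a unitary representation.
\item Let $\tau:\ENK_G(M)\to\Z$ be the index functional \eqref{eq:tau}. Then $\tk(\xi)$ is a torsion class if and only if $\tau(\xi\xi')=0$ for all $\xi'\in\ENK_G(M)$.
\end{enumerate}
\end{theorem}

It is natural to ask whether $NK_G(M)$ itself could serve as the domain. Call a biadditive product on $NK_G(M)$ {\bf compatible} if it is $K_G(M)$-linear in the first variable and makes $\kappa$ multiplicative. The linearity holds for every associative product in which the untwisted sector acts by restriction, as it does in \cite{GHHK}. Let $G^0$ be the identity component of $G$, and let $D\subseteq G$ be the kernel of the adjoint representation. For connected $G$, this is the center.

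\begin{theorem}\label{th:sharp}
Keep the hypotheses of Theorem~\ref{th:main}.
\begin{enumerate}
\item If all stabilizers of points of $Z$ lie in $D$, then $NK_G(M)$ has a compatible product which is commutative, associative, unital, and independent of $\alpha$. For a torus it is the product of \cite{GHHK}.
\item Conversely, suppose that $M$ is compact, and that either $G$ is connected or $G^0$ is abelian. If some stabilizer of a point of $Z$ does not lie in $D$, then $NK_G(M)$ has {\bf no compatible product}, even after tensoring with $\C$.
\item For a given compact Lie group $G$, a compatible product exists for all $M$ and $\alpha$ if and only if the adjoint representation of $G$ is trivial.
\end{enumerate}
\end{theorem}

We briefly place these results among earlier work. Edidin, Jarvis, and Kimura \cite{EJK} describe the orbifold product for nonabelian actions with finite stabilizers. We use their description on $Z$, but it does not apply to $M$. Chen, Du, and Li \cite{CDL} construct a stringy equivariant cohomology ring for connected groups from commuting elements. They compare it with a truncation of the Chen--Ruan ring, and note that for nonabelian groups the comparison is generally not multiplicative. Theorem~\ref{th:sharp} shows that in $K$-theory no choice of product on $NK_G(M)$ avoids such a failure.

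On a single sector, and for connected groups, surjectivity is the theorem of Harada and Landweber \cite{HL}. Our splitting refines their argument by the weight windows used for GIT quotients by Teleman \cite{Tel}, Halpern-Leistner \cite{Hal}, and Ballard, Favero, and Katzarkov \cite{BFK}. Splittings in Borel cohomology and cobordism, after inverting the orders of the stabilizers, are due to Pomerleano and Teleman \cite{PT}. Torsion-freeness was known for several classes of abelian quotients \cite{GHHK,GHH}. Theorem~\ref{th:main}(3) is in the spirit of Jeffrey and Kirwan \cite{JK}, and the formal shape of our ring is modeled on the plus construction of Boltje \cite{Bol}.

Here is an outline of the argument. Two things go wrong when one writes the orbifold product on $M$. The obstruction bundle is only a virtual bundle there, and the pushforward from $C(g,g')$-equivariant to $C(gg')$-equivariant $K$-theory has no natural complex orientation. In Section~\ref{sec:def} we handle the first problem by imposing relations of Thom--Porteous type, and the second by recording the subgroup from which a class is to be pushed forward. In Section~\ref{sec:surj} an excess intersection formula shows that $\tk$ is multiplicative, and Morse theory shows that it is onto. In Section~\ref{sec:sharp} we prove Theorem~\ref{th:sharp}. The key point is that a $K_G(M)$-linear lift of the pushforward from a sector cannot produce classes of low enough degree. Section~\ref{sec:example} contains an example.

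Two questions are left open. Theorem~\ref{th:main}(3) determines the kernel of $\tk$ exactly only when $\okf(\X)$ is torsion-free. Also, we do not know whether Theorem~\ref{th:sharp}(2) holds for disconnected groups with nonabelian identity component.

\section{The extended inertial $K$-theory of an almost complex $G$-space}\label{sec:def}

We write $K_G=K^0_G$ for representable equivariant $K$-theory, and $e(V)=\lambda_{-1}(V^*)$ for the Euler class of a complex bundle. Angle brackets denote the closed subgroup generated, $C(H)$ is the centralizer of $H$, and a left superscript $z$ denotes conjugation by $z\in G$. Restriction maps to smaller groups and smaller fixed sets are omitted from the notation.

\subsection{Logweights and obstruction multiplicities}

If $g$ acts on a unitary representation $\sigma$ with eigenvalues $e^{2\pi i a_k}$, where $a_k\in[0,1)$, put $\age_\sigma(g)=\sum_k a_k$. A {\bf marked subgroup} is a pair $(g,H)$, where $H\subseteq G$ is a closed subgroup and $g\in H$. It determines an additive function on representations of $H$,
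\[
w_{g,H}(\sigma):=\age_\sigma(g)+\dim\sigma^g-\dim\sigma^H .
\]
We evaluate such functions on representations of larger groups by restriction. Given $(g,H)$ and $(g',H')$, let $L=\langle H,H'\rangle$ and define functions on representations of $L$ by
\begin{align}
m&:=w_{g,H}+w_{g',H'}-w_{gg',L},\label{eq:m}\\
o(\sigma)&:=\age_\sigma(g)+\age_\sigma(g')+\age_\sigma((gg')^{-1})-\dim\sigma+\dim\sigma^{g,g'}.\label{eq:o}
\end{align}
The number $o(\sigma)$ is an integer, as one sees by taking determinants. It is nonnegative by an inequality of Falbel and Wentworth \cite{FW}; see \cite[Section 1.2]{EJK}.

\begin{lemma}\label{lem:m}
For every representation $\sigma$ of $L$,
\[
m(\sigma)=o(\sigma)+\dim(\sigma^g+\sigma^{g'})-\dim(\sigma^H+\sigma^{H'}).
\]
Hence $m$ takes values in $\Z_{\ge0}$ and vanishes on the trivial representation.
\end{lemma}

\begin{proof}
Substitute $\age_\sigma(gg')+\dim\sigma^{gg'}=\dim\sigma-\age_\sigma((gg')^{-1})$ into \eqref{eq:m}, and use $\sigma^g\cap\sigma^{g'}=\sigma^{g,g'}$ and $\sigma^H\cap\sigma^{H'}=\sigma^L$. Nonnegativity follows from $\sigma^H\subseteq\sigma^g$ and $\sigma^{H'}\subseteq\sigma^{g'}$.
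\end{proof}

Let $E$ be a complex $G$-bundle on a $G$-space $Y$. Over $Y^L$ we have $E=\bigoplus_\sigma\sigma\otimes E_\sigma$, where $\sigma$ runs over the irreducible representations of $L$ and $E_\sigma=\Hom_L(\sigma,E)$ is a $C(L)$-bundle. For an additive function $m$ with values in $\Z_{\ge0}$ that vanishes on the trivial representation, we put
\[
e_E(m):=\prod_{\sigma\neq1}e(E_\sigma)^{m(\sigma)}\in K_{C(L)}(Y^L).
\]

\subsection{The definition of extended inertial $K$-theory}

Let $M$ be a manifold with a $G$-invariant almost complex structure, and let $\T=TM-\g_\C$. For a finite subgroup $H$ and an irreducible representation $\sigma$ of $H$, consider the virtual bundle
\[
\T_\sigma=(TM)_\sigma-(\g_\C)_\sigma\in K_{C(H)}(M^H).
\]
The set $M^H$ is a finite disjoint union of open invariant pieces on which all the ranks $r_\sigma$ of the $\T_\sigma$ are constant.

\begin{definition}
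Let $J_H\subseteq K_{C(H)}(M^H)$ be the ideal generated, on each piece, by the classes $\lambda^i(\T_\sigma^*)$ with $\sigma\ne1$, $i\geq 0$, and $i>r_\sigma$. Set
\[
R_H:=K_{C(H)}(M^H)/J_H.
\]
\end{definition}

A piece on which $r_\sigma<0$ for some $\sigma\neq1$ contributes zero to $R_H$. On the other pieces, $\lambda_t(\T_\sigma^*)$ becomes a polynomial in $t$ of degree at most $r_\sigma$. Let $e_\sigma\in R_H$ be its value at $t=-1$. For $m$ as above, put
\[
e_\T(m):=\prod_{\sigma\ne1}e_\sigma^{m(\sigma)}\in R_H,\qquad\text{so that}\quad e_\T(m+m')=e_\T(m)\,e_\T(m').
\]

\begin{lemma}\label{lem:res}
For finite subgroups $H\subseteq L$, restriction induces a ring homomorphism $R_H\to R_L$ which takes $e_\T(m)$ to $e_\T(m)$.
\end{lemma}

\begin{proof}
Let $\sigma\neq1$ be an irreducible representation of $H$. Over $M^L$ we have $\T_\sigma=\sum_\rho n_\rho\T_\rho$, where $\rho$ runs over the irreducible representations of $L$ and $n_\rho$ is the multiplicity of $\sigma$ in $\rho$. The trivial $\rho$ does not occur. So in $R_L[[t]]$ the series $\lambda_t(\T^*_\sigma)=\prod_\rho\lambda_t(\T_\rho^*)^{n_\rho}$ is a polynomial of degree at most $\sum n_\rho r_\rho=r_\sigma$. Thus $J_H$ maps into $J_L$, and $e_\sigma$ maps to $\prod_\rho e_\rho^{n_\rho}$.
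\end{proof}

Conjugation by $z\in G$ gives an isomorphism $R_H\to R_{\cj{z}{H}}$. It is the identity for $z\in C(H)$, since $C(H)$ is the acting group. It is also the identity for $z\in H$, since then $z$ centralizes $C(H)$ and fixes $M^H$ pointwise.

\begin{definition}\label{def:ENK}
The {\bf extended inertial $K$-theory} of $M$ is the direct product, over conjugacy classes of finite marked subgroups, of groups of coinvariants:
\[
\ENK_G(M):=\prod_{[(g,H)]}(R_H)_{N_G(H)\cap C(g)} .
\]
We write $[g,H,a]$ for the element given by $a\in R_H$, so that $[g,H,a]=[\cj{z}{g},\cj{z}{H},\cj{z}{a}]$ for all $z\in G$. The {\bf product} is
\begin{equation}\label{eq:prod}
[g,H,a]\,[g',H',a']:=\sum_{z}\big[\,g\,\cj{z}{g'},\ L_z,\ a\cdot\cj{z}{a'}\cdot e_\T(m_z)\,\big].
\end{equation}
Here $z$ runs over the double cosets in $C(H)\backslash G/C(H')$ for which $L_z:=\langle H,\cj{z}{H'}\rangle$ is finite, and $m_z$ is the function \eqref{eq:m} for $(g,H)$ and $(\cj{z}{g'},\cj{z}{H'})$.
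\end{definition}

\begin{proposition}\label{prop:ring}
Formula \eqref{eq:prod} makes $\ENK_G(M)$ a commutative, associative, unital $K_G(M)$-algebra.
\end{proposition}

\begin{proof}
Identify $G/C(H)$ with the set of homomorphisms $H\to G$ conjugate to the inclusion. The double cosets are then the $G$-orbits on $G/C(H)\times G/C(H')$. Each point of this space gives conjugates of $(g,H,a)$ and $(g',H',a')$, and hence a term as in \eqref{eq:prod}. This term depends only on the orbit. So \eqref{eq:prod} is unchanged when either factor is conjugated.

Fix a finite subgroup $L$. An orbit contributing to a component indexed by $L$ contains a pair of homomorphisms with values in $L$. There are finitely many such pairs, and finitely many classes of marked subgroups conjugate into $L$. Hence the product is well defined on the direct product. Since $R_{\{1\}}=K_G(M)$, and $m=0$ when $H=\{1\}$, the elements $[1,\{1\},a]$ act by multiplication by $a$. This gives the unit and the algebra structure.

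Exchanging the factors replaces a term $[gg',L,b]$ by $[g'g,L,b]$, because $gg'$ and $g'g$ are conjugate in $L$ and so give the same $m$. These two terms are equal, since conjugation by elements of $L$ is the identity on $R_L$.

For associativity, note that the stabilizer of a point of $G/C(H_1)\times G/C(H_2)$ is the centralizer of the subgroup generated by the two images. Therefore either bracketing of a triple product is a sum over those $G$-orbits on $\prod_{i=1}^3G/C(H_i)$ for which the three images generate a finite group $L$. Here we use that subgroups of a finite group are finite. After conjugating the factors to represent a given orbit, Lemma~\ref{lem:res} shows that its term in either bracketing is
\begin{equation}\label{eq:triple}
\Big[\,g_1g_2g_3,\ L,\ a_1a_2a_3\cdot e_\T\Big(\sum_{i=1}^3w_{g_i,H_i}-w_{g_1g_2g_3,L}\Big)\Big].
\end{equation}
Indeed, the intermediate terms of the two functions \eqref{eq:m} cancel.
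\end{proof}

\section{Surjectivity from extended inertial $K$-theory to full orbifold $K$-theory}\label{sec:surj}

From now on $M$ is as in Theorem~\ref{th:main}, with an invariant almost complex structure compatible with $\omega$. Subtracting $\alpha$ from $\Phi$, we assume that $\alpha=0$. The group $G$ acts on the compact manifold $Z$ with finite stabilizers and isotropic orbits. The complexified infinitesimal action therefore embeds $\g_\C$ in $TM|_Z$, and its orthogonal complement is identified with $TZ/\g$. So $TZ/\g$ is a complex bundle, and
\begin{equation}\label{eq:TZ}
TM|_Z\cong (TZ/\g)\oplus\g_\C .
\end{equation}

\subsection{The orbifold product and the map $\tk$}

We treat two settings at once. The second will be needed in Section~\ref{sec:sharp}.
\begin{enumerate}
\item[(A)] $Y=Z$ and $E=TZ/\g$. All marked subgroups, and all pairs of them, are called {\bf admissible}.
\item[(B)] $Y=M$ and $E=TM$. A marked subgroup $(g,H)$ is {\bf admissible} if $\g^H=\g^g$. A pair of admissible marked subgroups is {\bf admissible} if one of the two subgroups lies in $D$.
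\end{enumerate}
For an admissible pair, every $(g\,\cj{z}{g'},L_z)$ is again admissible, where $L_z=\langle H,\cj{z}{H'}\rangle$.

Let $I_H=G\times_{C(H)}Y^H$ and $I_g=I_{\langle g\rangle}$, so that $K_G(I_H)=K_{C(H)}(Y^H)$. A point of $I_H$ is a pair $(u,y)$, where $u:H\to G$ is conjugate to the inclusion and $u(H)$ fixes $y$. For admissible $(g,H)$, the map $p:I_H\to I_g$ that restricts $u$ is a proper immersion with complex normal bundle $E^g/E^H$. In (B) this holds because $G/C(H)\to G/C(g)$ is a finite covering. In (A), the slice theorem shows that $Z$ is locally $G\times_\Gamma U$, with $\Gamma$ finite and $U$ a fiber of $E$. Over this set,
\begin{equation}\label{eq:local}
I_H=G\times_\Gamma\bigsqcup_u U^{u(H)},
\end{equation}
where $u$ runs over the finitely many homomorphisms $H\to\Gamma$ that are conjugate in $G$ to the inclusion, and the claim follows. We obtain Gysin maps
\[
j_{g,H}:=p_!:K_{C(H)}(Y^H)\longrightarrow K_{C(g)}(Y^g)\subseteq NK_G(Y),
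\]
which are invariant under conjugation of $(g,H)$.

For an admissible pair we have
\begin{equation}\label{eq:fiber}
I_H\times_YI_{H'}=\bigsqcup_{z\in C(H)\backslash G/C(H')}I_{L_z},
\end{equation}
with finitely many nonempty pieces, each of them open. In (A) this follows from \eqref{eq:local} and compactness. In (B) it holds because one of the two centralizers contains $G^0$.

Suppose that $(g,\langle g\rangle)$ and $(g',\langle g'\rangle)$ form an admissible pair. For $a\in K_{C(g)}(Y^g)$ and $a'\in K_{C(g')}(Y^{g'})$, put
\begin{equation}\label{eq:odot}
a\kt a':=\sum_{z\in C(g)\backslash G/C(g')}j_{g\,\cj{z}{g'},\langle g,\cj{z}{g'}\rangle}\big(a\cdot\cj{z}{a'}\cdot e_E(o_z)\big),
\end{equation}
where $o_z$ is the function \eqref{eq:o} for $g$ and $\cj{z}{g'}$. In (A), the class $e_E(o_z)$ is the Euler class of the {\bf obstruction bundle} in the form given in \cite{JKK,EJK}. The integral {\bf full orbifold $K$-theory} is the ring $\okf(\X):=(NK_G(Z),\kt)$.

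\begin{proposition}\label{prop:excess}
In either setting, for an admissible pair $(g,H)$, $(g',H')$,
\[
j_{g,H}(a)\kt j_{g',H'}(a')=\sum_{z\in C(H)\backslash G/C(H')}j_{g\,\cj{z}{g'},L_z}\big(a\cdot\cj{z}{a'}\cdot e_E(m_z)\big).
\]
\end{proposition}

\begin{proof}
Consider the cartesian square of $G$-manifolds
\[
\begin{CD}
I_H\times_YI_{H'} @>>> I_H\times I_{H'}\\
@V{q}VV @VV{p\times p'}V\\
I_g\times_YI_{g'} @>{f}>> I_g\times I_{g'} .
\end{CD}
\]
We work on one piece $I_L$ of \eqref{eq:fiber}, conjugating so that $z=1$. As above, $q$ is a proper immersion, with normal bundle $E^{g,g'}/E^L$. This bundle maps diagonally to the normal bundle $E^g/E^H\oplus E^{g'}/E^{H'}$ of $p\times p'$. The map is injective, since $E^H\cap E^{H'}=E^L$. Hence the intersection is clean. The difference map $(v,v')\mapsto v-v'$ identifies the cokernel with
\[
Q=(E^g+E^{g'})/(E^H+E^{H'}).
\]
By Lemma~\ref{lem:m}, $e(Q)=e_E(m-o)$.

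The clean intersection formula \cite[Proposition 3.3]{Qui}, whose tubular neighborhood proof is equivariant, now gives
\[
f^*(p\times p')_!(a\times a')=q_!\big(a\cdot a'\cdot e(Q)\big).
\]
To form \eqref{eq:odot}, we multiply this class by $e_E(o)$ and push it forward along the map that multiplies the two group elements. The projection formula and the functoriality of Gysin maps give the result.
\end{proof}

By \eqref{eq:TZ}, each $\T_\sigma$ restricts on $Z^H$ to an actual bundle $(TZ/\g)_\sigma$ of rank $r_\sigma$. So $J_H$ restricts to zero, and $e_\T(m)$ restricts to $e_{TZ/\g}(m)$. Using setting (A), we may define
\[
\tk[g,H,a]:=j_{g,H}(a|_{Z^H}).
\]
Since $Z$ has finitely many orbit types, only finitely many conjugacy classes of $H$ have $Z^H\neq\emptyset$. Thus $\tk$ is defined on the whole direct product.

\begin{proposition}\label{prop:hom}
The map $\tk:\ENK_G(M)\to\okf(\X)$ is a ring homomorphism.
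\end{proposition}

\begin{proof}
The elements supported on marked subgroups with $Z^H=\emptyset$ form an ideal on which $\tk$ vanishes, and the quotient is a finite sum. So it suffices to consider two elements $[g,H,a]$ and $[g',H',a']$. Compare \eqref{eq:prod} with Proposition~\ref{prop:excess}. The terms agree when $L_z$ is finite, and $Z^{L_z}$ is empty when $L_z$ is infinite.
\end{proof}

\subsection{Surjectivity to $\okf(\X)$}\label{subsec:window}

Identify $\g$ with $\g^*$ by an invariant inner product. For $\beta\in\g$, let $G_\beta$ be its stabilizer, and let $B_\beta$ be the compact set of points of $\Phi^{-1}(\beta)$ at which the vector field $\beta_M$ vanishes. We recall the Morse theory of $\|\Phi\|^2$ from \cite[Sections 3--5]{Kir}, \cite{Ler}, and \cite[Section 3]{HL}.

The critical set is the disjoint union of $Z$ and sets $G\times_{G_{\beta_i}}B_{\beta_i}$. Here $\beta_1,\beta_2,\dots$ is a finite or infinite list of nonzero elements, ordered by norm, with finitely many below any bound. The points flowing down to these critical sets form invariant submanifolds $S_0,S_1,\dots$, which cover $M$. Each deformation retracts equivariantly onto its critical set, and each $U_i=S_0\cup\dots\cup S_i$ is open. For $\beta=\beta_i$, the normal bundle of $S_i$ restricts to a $G_\beta$-bundle $N_\beta$ on $B_\beta$, on whose fibers $\beta$ acts invertibly. These facts are usually stated for connected groups. They hold for $G$ because the flow for $G^0$ is $G$-equivariant when the metrics are $G$-invariant.

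The torus $\overline{\exp\R\beta}$ is central in $G_\beta$ and acts trivially on $B_\beta$. So $K^*_{G_\beta}(B_\beta)$ is graded by the real {\bf weights} of $\beta$. Give $N_\beta$ the invariant complex structure for which all weights of $N_\beta^*$ are positive. Let $\eta_\beta$ be the weight of $\det N_\beta^*$, a locally constant function on $B_\beta$.

\begin{definition}
The {\bf window} $W_G(M)\subseteq K_G(M)$ consists of the classes whose restriction to $B_{\beta_i}$ has all its weights in $[0,\eta_{\beta_i})$, for every $i\geq1$.
\end{definition}

\begin{theorem}\label{th:window}
Restriction gives an isomorphism of groups $W_G(M)\to K_G(Z)$.
\end{theorem}

\begin{proof}
Fix $\beta=\beta_i$. Let $A=K^*_{G_\beta}(B_\beta)$ and $P=e(N_\beta)$, and let $A'\subseteq A$ be the part with weights in $[0,\eta_\beta)$. We claim that multiplication by $P$ is injective and that
\begin{equation}\label{eq:division}
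A=PA\oplus A'.
\end{equation}
Splitting $B_\beta$ into finitely many open invariant pieces, we may assume that the weights of $N_\beta$ are constant. If $N_\beta=0$, then $P=1$ and $A'=0$. Otherwise, let $\delta>0$ be the least weight of $N_\beta^*$, and write $\eta=\eta_\beta$. The lowest term of $P$ is $1$, and its highest term is the unit $P_\eta=\pm\det N_\beta^*$. All other terms have weights in $[\delta,\eta-\delta]$.

If $b\ne0$ has lowest weight $\mu$ and highest weight $\nu$, then $Pb$ has nonzero terms in weights $\mu$ and $\nu+\eta$. So $Pb\notin A'$, and in particular $Pb\neq0$. Next let $x$ be homogeneous of weight $\mu$. If $\mu<0$, then $x-Px$ has weights in $[\mu+\delta,\eta)$. If $\mu\geq\eta$, then $x-PP_\eta^{-1}x$ has weights in $[0,\mu-\delta]$. Finitely many such steps move $x$ into $A'$ modulo $PA$, which proves the claim.

The Thom isomorphism identifies $K^*_G(U_i,U_{i-1})$ with $A$. The composite of $A\to K_G^*(U_i)$ with restriction to $B_\beta$ is multiplication by $P$. Hence the long exact sequence of the pair breaks into short exact sequences
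\[
0\to A\to K^*_G(U_i)\to K^*_G(U_{i-1})\to0 .
\]
The lifts to $U_i$ of a given class on $U_{i-1}$ therefore restrict bijectively onto a coset of $PA$. By \eqref{eq:division}, exactly one of them satisfies the window condition at $\beta_i$.

Starting from $K_G(U_0)=K_G(Z)$, every class thus has a unique compatible sequence of lifts satisfying the window conditions. The restriction maps are onto in both degrees, so the Milnor sequence gives $K_G(M)=\varprojlim K_G(U_i)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1) and (2)]
Send $a\in K_{C(g)}(M^g)$ to $[g,\langle g\rangle,a]$ if $g$ has finite order, and to $0$ otherwise. This defines a map $NK_G(M)\to\ENK_G(M)$ whose composite with $\tk$ is $\kappa$.

Each $M^g$ is a Hamiltonian $C(g)$-space. Since $\Phi(M^g)\subseteq(\g^*)^g$, its moment map is the restriction of $\Phi$. This map is proper, and its zero level $Z^g$ is regular. By Theorem~\ref{th:window}, $\kappa$ maps $\bigoplus_{[g]}W_{C(g)}(M^g)$ isomorphically onto $\okf(\X)$. Hence $\tk$ is onto, and it is a ring homomorphism by Proposition~\ref{prop:hom}. Finally, if $M$ is a representation, then each $K_{C(g)}(M^g)=R(C(g))$ is free abelian.
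\end{proof}

\subsection{The kernel of $\tk$}

For a compact almost complex quotient orbifold $\mathfrak Y$, let $\ind_{\mathfrak Y}:K(\mathfrak Y)\to\Z$ be the index of the twisted Dolbeault--Dirac operator. It commutes with Gysin maps. Put $\X_H=[Z^H/C(H)]$ and define
\begin{equation}\label{eq:tau}
\tau[g,H,a]:=\begin{cases}\ind_{\X_H}(a|_{Z^H})&\text{if }g=1,\\0&\text{otherwise.}\end{cases}
\end{equation}
Thus $\tau(\xi)$ is the index on $\X$ of the untwisted component of $\tk(\xi)$.

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
We use two known facts about such an orbifold $\mathfrak Y$, with inertia orbifold $I\mathfrak Y$. The delocalized Chern character is a ring isomorphism $K(\mathfrak Y)\otimes\C\to H^{\mathrm{even}}(I\mathfrak Y;\C)$ \cite[Section 5]{AR}. Moreover, $\ind_{\mathfrak Y}(x)=\int_{I\mathfrak Y}\ch(x)\,t$ for an invertible class $t$ \cite{Kaw,Ver}. By Poincar\'e duality on $I\mathfrak Y$, the pairing $\ind_{\mathfrak Y}(xy)$ is nondegenerate on $K(\mathfrak Y)\otimes\C$.

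Let $x=\tk(\xi)$ and $y=\tk(\xi')$, with components $x_g,y_g\in K_{C(g)}(Z^g)$. The function \eqref{eq:o} vanishes for the pair $(g,g^{-1})$. So Proposition~\ref{prop:hom} and \eqref{eq:odot} give
\[
\tau(\xi\xi')=\sum_{[g]}\ind_{\X_{\langle g\rangle}}(x_g\cdot y_{g^{-1}}).
\]
By surjectivity, $y$ is arbitrary. Hence these numbers all vanish exactly when every $x_g$ is torsion.
\end{proof}

\begin{remark}
When $NK_G(M)$ is torsion-free, Theorem~\ref{th:main} gives an isomorphism of rings
\[
\okf(\X)\cong\ENK_G(M)\big/\{\xi\mid\tau(\xi\xi')=0\text{ for all }\xi'\}.
\]
In computations one may first discard all $H$ with $Z^H=\emptyset$, which leaves a finite direct sum. If $M$ is a representation, each $R_H$ is an explicit quotient of the representation ring $R(C(H))$.
\end{remark}

\section{Products on inertial $K$-theory itself}\label{sec:sharp}

\subsection{The case that the stabilizers lie in $D$}

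\begin{proof}[Proof of Theorem~\ref{th:sharp}(1)]
Work in setting (B). Define the product of the sectors of $g$ and $g'$ by \eqref{eq:odot} if $g$ or $g'$ lies in $D$, and let it be zero otherwise. Since $D$ is a normal subgroup, the sectors outside $D$ form an ideal with square zero. The untwisted sector acts by restriction. Commutativity follows as in Proposition~\ref{prop:ring}.

A triple product with at least two factors outside $D$ vanishes in both bracketings. If at most one factor lies outside $D$, then Proposition~\ref{prop:excess} applies to both bracketings. As in \eqref{eq:triple}, each of them is the sum, over $G$-orbits of triples, of the terms
\[
j_{g_1g_2g_3,L}\Big(a_1a_2a_3\cdot e_{TM}\Big(\sum_{i=1}^3w_{g_i,\langle g_i\rangle}-w_{g_1g_2g_3,L}\Big)\Big),\qquad L=\langle g_1,g_2,g_3\rangle.
\]
So the product is associative. For a torus, $D=G$ and every irreducible $\sigma$ is a character. Then $o(\sigma)$ equals $1$ if the three logweights in \eqref{eq:o} sum to $2$, and equals $0$ otherwise. This is the product of \cite{GHHK}.

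Now assume that all stabilizers on $Z$ lie in $D$. Then $\kappa$ vanishes on the ideal of sectors outside $D$, so it remains to compare the two versions of \eqref{eq:odot} for $g,g'\in D$. Let $L\subseteq D$ be a closed subgroup and $x\in Z^L$. The map $d\Phi_x:T_xM\to\g^*$ is onto and $L$-equivariant, and $L$ acts trivially on $\g^*$. Hence $d\Phi_x$ maps $T_x(M^L)$ onto $\g^*$, so $M^L$ is transverse to $Z$. Moreover, by \eqref{eq:TZ}, $(TM)_\sigma|_{Z^L}=(TZ/\g)_\sigma$ for all $\sigma\ne1$. Thus restriction to $Z$ commutes with the Gysin maps in \eqref{eq:odot} and preserves the Euler classes. So $\kappa$ is multiplicative.
\end{proof}

\begin{remark}
For a torus $T$, all the ideals $J_H$ vanish. By Proposition~\ref{prop:excess}, the maps $j_{g,H}$ of setting (B) define a ring homomorphism from the subring of finite sums in $\ENK_T(M)$ to $NK_T(M)$. Its image is the sum of the sectors of finite order, and its composite with $\kappa$ is $\tk$.
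\end{remark}

\subsection{The obstruction}

In this subsection cohomology has complex coefficients. For a compact $G$-manifold $Y$, write $\widehat H_G(Y)=\prod_iH_G^{2i}(Y)$. We use two standard results.
\begin{enumerate}
\item[(i)] The Chern character identifies $\widehat H_G(Y)$ with the completion of $K_G(Y)\otimes\C$ at the augmentation ideal of $R(G)\otimes\C$ \cite{AS}, \cite{FHT}.
\item[(ii)] If a compact connected group $K$ acts on a compact symplectic manifold $F$ in a Hamiltonian fashion, then $H_K^*(F)$ is free over $H^*_K(\pt)$, on lifts of a basis of $H^*(F)$ \cite[Proposition 5.8]{Kir}. By Poincar\'e duality, the pairing $\int_Fxy$ on $H_K^*(F)$ is then nondegenerate.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(2)]
Choose $g\notin D$ with $Z^g\neq\emptyset$. Let $F\subseteq M^g$ be the $C(g)$-orbit of a connected component that meets $Z$, and put $Y=G\times_{C(g)}F$. With real dimensions, let
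\[
n=\dim M,\qquad d=\dim F,\qquad s=\dim G/C(g)>0 .
\]
Suppose that $*$ is a compatible product on $NK_G(M)\otimes\C$. Let $b$ be the class $1$ in the sector of $g^{-1}$. The group $K_G(Y)=K_{C(g)}(F)$ is a summand of the sector of $g$. Define
\[
\phi:K_G(Y)\otimes\C\to K_G(M)\otimes\C
\]
by letting $\phi(a)$ be the untwisted component of $a*b$. This map is $K_G(M)$-linear. By (i), it induces an $\widehat H_G(M)$-linear map $\widehat\phi:\widehat H_G(Y)\to\widehat H_G(M)$. Put $x=\widehat\phi(1)=\ch\phi(1)$.

\smallskip
\emph{Step 1: $x$ has a nonzero term of degree $n-d-2s$.}
The function \eqref{eq:o} vanishes for $(g,g^{-1})$. So multiplicativity of $\kappa$ gives $\phi(1)|_Z=p_!(1)$, where
\[
p:G\times_{C(g)}(F\cap Z)\to Z
\]
is the natural immersion. Its codimension is
\[
(n-\dim G)-(s+d-\dim C(g))=n-d-2s .
\]
By Riemann--Roch, the term of $\ch p_!(1)$ in this degree is $p_*(1)\in H^*_G(Z)=H^*(\X)$. This class is nonzero. Indeed, its pairing with the appropriate power of the reduced symplectic class is a positive multiple of the volume of the nonempty symplectic orbifold $[(F\cap Z)/C(g)]$.

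\smallskip
\emph{Step 2: if $G^0$ is abelian, then $x=0$.}
Choose a nonzero linear form on $\g$ that vanishes on $\g^g$. Its $G$-orbit is finite. The product of the forms in this orbit is a nonzero homogeneous element $P\in H_G^*(\pt)=\C[\g]^G$. It restricts to zero in $H^*_{C(g)}(\pt)$, so it annihilates $\widehat H_G(Y)=\widehat H_{C(g)}(F)$. Hence $Px=0$. By (ii), $P$ is not a zero divisor in $\widehat H_{G^0}(M)$, which contains $\widehat H_G(M)$. So $x=0$, contradicting Step 1.

\smallskip
\emph{Step 3: if $G$ is connected, then $x$ has no terms of degree below $n-d-s$.}
The group $K=C(g)^0$ has maximal rank in $G$. So $H_K^*(\pt)$ is generated over $H^*_G(\pt)$ in degrees at most $\dim G/K=s$. By (ii), $H^*_K(F)$ is then generated over $H_G^*(\pt)$ in degrees at most $d+s$. The same holds for its direct summand $H^*_G(Y)=H_K^*(F)^{C(g)/K}$.

Consider the $H^*_G(\pt)$-linear map
\[
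\psi=\int_M\circ\;\widehat\phi:\ \widehat H_G(Y)\to\widehat H_G(\pt).
\]
A homogeneous class $y$ of even degree $k$ is a combination of even generators, with coefficients of degree at least $k-d-s$. Hence $\psi(y)$ has no terms of degree below $k-d-s$.

Let $x_q$ be the term of $x$ of degree $q<n-d-s$. For every $c\in H^k_G(M)$ with $k$ even, linearity gives $\int_Mxc=\psi(c|_Y)$. The term of this class in degree $q+k-n$ is $\int_Mx_qc$, and it vanishes because $q+k-n<k-d-s$. For $k$ odd, $\int_Mx_qc$ vanishes by parity. So $x_q=0$ by (ii). Since $s>0$, this contradicts Step 1.
\end{proof}

\begin{remark}
Compactness of $M$ cannot be dropped. If $\Gamma\subseteq G$ is finite and $M=T^*(G/\Gamma)$, then each $M^g$ retracts onto $Z^g$, and $\kappa$ is an isomorphism of $K_G(M)$-modules.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(3)]
If $D=G$, part (1) applies. Suppose that $D\ne G$. Elements of finite order are dense in a compact Lie group, so there is an element $g\notin D$ of finite order. If $G^0$ is nonabelian, we take $g\in G^0$. The open subgroup $G'=G^0\langle g\rangle$ is then connected or has abelian identity component.

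The variety $O=G'_\C/\langle g\rangle$ is smooth, irreducible, and affine. Embed it equivariantly as a closed subvariety of a representation $V$. Let $\overline O\subseteq\P(V\oplus\C)$ be its closure, and let $\Delta_0$ be the hyperplane section at infinity. Take an equivariant resolution $\pi:M'\to\overline O$ by blowups with centers away from $O$ \cite[Chapter 3]{Kol}. There is an invariant $\pi$-ample divisor $\Delta_1$ supported in $M'\setminus O$. For large $k$, the invariant divisor $\Delta=k\pi^*\Delta_0+\Delta_1$ is ample and effective, with support $M'\setminus O$.

Linearize $\mathcal O(\Delta)$ so that its canonical section is invariant. Then the points of $O$ are stable. Since $O$ is dense, the GIT quotient is a point, and $O$ is the whole semistable set. Give $M'$ an invariant Fubini--Study form for a power of $\mathcal O(\Delta)$. By the Kempf--Ness theorem \cite[Chapter 8]{MFK}, the zero level of the moment map is a single $G'$-orbit, whose stabilizers are conjugate in $G'_\C$ to $\langle g\rangle$. They are finite, so $0$ is a regular value, and they act nontrivially on $\g$. By part (2), $NK_{G'}(M')$ has no compatible product.

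Finally, $M=G\times_{G'}M'$ is a compact Hamiltonian $G$-space with the same quotient orbifold. Induction identifies $NK_G(M)$ with $NK_{G'}(M')$, respecting the module structures and the Kirwan maps. So $NK_G(M)$ has no compatible product either.
\end{proof}

\section{Example: the moduli orbifold of binary cubics}\label{sec:example}

Let $G=SO(3)=SU(2)/\{\pm1\}$, let $V_k=\Sym^k\C^2$, and let $M=\P(V_3)$ with tautological line bundle $\ell$. The zero level is the orbit of $[x_0^3+x_1^3]$, whose stabilizer is $S_3$. Thus $\X=[\pt/S_3]$. Let $T\subseteq G$ be the image of the diagonal torus, and write the weights of $V_3$ as $v^3,v,v^{-1},v^{-3}$. Then $R(T)=\Z[u^{\pm1}]$ with $u=v^2$.

Let $g\in T$ have order $3$. Then $C(g)=T$, and $M^g$ consists of the points $[x_0^2x_1]$ and $[x_0x_1^2]$ and the line $F=\P(\C x_0^3\oplus\C x_1^3)$. Only $F$ meets $Z$. With $h=\ell v^{-3}$ we have
\[
K_T(F)=\Z[u^{\pm1},h^{\pm1}]\big/\big((h-1)(h-u^{-3})\big).
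\]
The normal bundle of $F$ is $h^{-1}u^{-1}\oplus h^{-1}u^{-2}$, and $\g_\C=1+u+u^{-1}$. So the two nontrivial characters of $\langle g\rangle$ give the virtual bundles
\[
h^{-1}u^{-1}-u^{-1}\qquad\text{and}\qquad h^{-1}u^{-2}-u,
\]
both of rank zero. The ideal $J_{\langle g\rangle}$ imposes the relations $h=1$ and $h=u^{-3}$. Hence the summand of $R_{\langle g\rangle}$ belonging to $F$ is $\Z[u]/(u^3-1)$, and the classes $e_\sigma$ equal $1$ on it.

Let $1_F$ be the unit of this summand, and put $\xi=[g,\langle g\rangle,1_F]$. No cubic is fixed by rotations of order $3$ about two different axes. So only two double cosets contribute to $\xi^2$, those with $\cj{z}{g}=g^{\pm1}$. Since $g^2$ is conjugate to $g$ by an element preserving $F$, formula \eqref{eq:prod} gives
\[
\xi^2=\xi+[1,\langle g\rangle,1_F].
\]
The map $\tk$ sends the last term to the induced representation $1+\mathrm{sgn}$ of $S_3$, in the untwisted sector.

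Theorem~\ref{th:sharp}(2) can be checked by hand here. The class
\[
y=\ell^2-(V_3-V_1)\ell+1\in K_G(M)
\]
restricts to $(\ell-v^3)(\ell-v^{-3})$ on $T$. It vanishes on $F$, but not at the $T$-fixed point $[x_0^2x_1]$. Suppose that $NK_G(M)$ had a compatible product $*$, and let $c\in K_G(M)$ be the untwisted component of $1_F*1_F$. From $y\cdot1_F=0$ we get $yc=0$. Since $R(T)$ is a domain, $c$ vanishes at $[x_0^2x_1]$, so $c$ has rank $0$. But $\kappa(c)=1+\mathrm{sgn}$ has rank $2$. The element $[1,\langle g\rangle,1_F]$ of the extended ring supplies the class that $K_G(M)$ lacks.

\end{document}
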